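# Generating Power, Distinguishing Power and the Cost of Nonclassical Operations

Claude

*Autonomous unpublished manuscript*

## Abstract

An operation commutes with decoherence exactly when it can neither generate nor distinguish coherence. Meznaric made this quantitative by splitting a measure of noncommutativity into two corresponding terms. We determine what becomes of this decomposition when nonclassicality is measured operationally, by simulation costs and testing exponents.

For exact implementation, the quantumness of every operation equals the *larger* of its generating and distinguishing costs, to within one bit. For isometries the same rule survives a vanishing error. For general operations it does not: we construct operations which generate no coherence and have arbitrarily small distinguishing cost, but have arbitrarily large quantumness.

Finally, we show that the costs are not controlled by what an observer can extract. There are unitaries in dimension $N$ which generate and distinguish only $O(1)$ bits per use, while both costs are $\log N-O(\log\log N)$, close to the maximum $\log N$. This gives a negative answer to the reversibility question for channels under maximally incoherent operations.

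## 1 Introduction

An environment that monitors a system singles out a basis of classical states. Its action is the einselection operator $\Gamma(\rho)=\sum_x\langle x|\rho|x\rangle\,|x\rangle\langle x|$, and an operation $\Theta$ is called *classical* when it commutes with $\Gamma$. Meznaric [1, Theorem 6.1], in work with Clark and Datta [2], proved that

$$
W_\Gamma(\Theta):=\sup_\rho S\big(\Theta\Gamma\rho\,\|\,\Gamma\Theta\rho\big)=\sup_\rho\Big[S\big(\Theta\Gamma\rho\,\|\,\Gamma\Theta\Gamma\rho\big)+S\big(\Gamma\Theta\Gamma\rho\,\|\,\Gamma\Theta\rho\big)\Big].\tag{1.1}
$$

The two terms are the generating power and the distinguishing power. The quantity $W_\Gamma$ does not count a resource, however. It is infinite for every nonclassical unitary [1, Theorem 6.5], and we shall see in section 6 that it can be almost zero for a very expensive operation.

The three classes of operations implicit in Eq. (1.1) have since become standard:

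(i) *Non-generating* operations $\mathcal G$, with $\Theta\Gamma=\Gamma\Theta\Gamma$, also called maximally incoherent [3].

(ii) *Non-distinguishing* operations $\mathcal D$, with $\Gamma\Theta=\Gamma\Theta\Gamma$, also called detection-incoherent [4].

(iii) *Classical* operations $\mathcal C=\mathcal G\cap\mathcal D$, also called dephasing-covariant [5].

Each class now has operational measures. Theurer et al. quantified detection [4], and the rate at which a channel produces coherence was studied in [6–8]. Díaz et al. expressed the coherence needed to simulate a channel as a robustness [7]. Ahnefeld, Theurer and Plenio treated one-shot distillation and dilution [9]. Gao, Ji and Liu proved a generalized Stein lemma which identifies asymptotic robustness with regularized relative entropy [10].

To our knowledge, two questions remain open.

- Is the operational measure for $\mathcal C$ fixed by those for $\mathcal G$ and $\mathcal D$, as Eq. (1.1) suggests?
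- Does the cost of an operation equal what can be extracted from it? This was raised for $\mathcal G$ in [7] and in general by Liu and Winter [11]. In thermodynamics with Gibbs-preserving maps the answer is yes [12].

We answer both.

### 1.1 Overview

In section 2 we define the costs and express them through two norms. Section 3 proves the decomposition, for all operations in the exact regime and for isometries at vanishing error. Section 4 shows that the restriction to isometries cannot be dropped, and section 5 proves irreversibility. We give examples in section 6 and conclude in section 7.

All systems are finite dimensional, $\Gamma$ acts on the whole system, and logarithms are to base two.

## 2 Quantumness of an operation

For a channel $\Theta$ let

$$
w(\Theta)=\min\{\lambda:\ \lambda\mathcal M-\Theta\text{ is completely positive for some channel }\mathcal M\in\mathcal C\}.
$$

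Define $g(\Theta)$ and $d(\Theta)$ in the same way from $\mathcal G$ and $\mathcal D$. All three are submultiplicative under composition and tensor products. The *quantumness* of $\Theta$ at vanishing error is

$$
W_\infty(\Theta)=\inf\Big\{\limsup_n\tfrac1n\log w(\mathcal L_n):\ \mathcal L_n\text{ channels},\ \|\mathcal L_n-\Theta^{\otimes n}\|_\diamond\to0\Big\}.
$$

Replacing $w$ by $g$ or $d$ gives the *generating cost* $G_\infty$ and the *distinguishing cost* $D_\infty$.

Our lower bounds will come from tests, which consist of an input with a reference system followed by a measurement. Suppose a test accepts $\Theta^{\otimes n}$ with probability tending to one, and accepts every channel $\mathcal L$ with probability $O(2^{-nR})\,w(\mathcal L)$. It then accepts $\mathcal L_n$ with probability tending to one, so $W_\infty\ge R$. The same reasoning applies to $g$ and $d$.

Two known results give the costs their meaning. Our proofs do not depend on them.

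- The least dimension of a maximally coherent state with which a non-generating operation can implement a channel $\mathcal L$ is $\lceil g(\mathcal L)\rceil$ [7]. Hence $G_\infty$ is the number of states $|+\rangle$ per use needed to simulate $\Theta$.
- Theorems 1 and 2 of [10] apply to compact convex classes that are closed under tensor products and contain a full-rank replacement channel. They imply that each cost is the regularized, reference-assisted relative entropy distance from $\Theta$ to the corresponding class. It is also the optimal Stein exponent for ruling out that class by parallel tests.

Let $V:A\to B\otimes E$ be any operator and write $v_{yx}=\langle y|V|x\rangle\in E$. Consider weights $c_{yx}\ge0$ with $\sum_yc_{yx}\le\lambda$ for all $x$, and the conditions

$$
\Big\|\sum_y\alpha_yv_{yx}\Big\|^2\le\sum_yc_{yx}|\alpha_y|^2\quad\text{for all }x,\alpha,\tag{G}
$$

$$
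\Big\|\sum_x\alpha_xv_{yx}\Big\|^2\le\sum_xc_{yx}|\alpha_x|^2\quad\text{for all }y,\alpha.\tag{D}
$$

We denote by $\|V\|_g^2$ and $\|V\|_d^2$ the least $\lambda$ for which (G) and (D), respectively, can be met. The symbol $\|V\|$ is the operator norm.

**Lemma 2.1.** *If $V$ is a Stinespring isometry of $\Theta$, then $g(\Theta)=\|V\|_g^2$ and $d(\Theta)=\|V\|_d^2$.*

*Proof.* Put $C(\rho)=\sum_{x,y}c_{yx}\langle x|\rho|x\rangle|y\rangle\langle y|$. Condition (G) says that $C-\Theta\Gamma$ is completely positive, and (D) says the same of $C-\Gamma\Theta$.

If $\lambda\mathcal M-\Theta$ is completely positive with $\mathcal M\in\mathcal G$, composing with $\Gamma$ gives (G) for $C=\lambda\Gamma\mathcal M\Gamma$. Conversely, given (G), increase the weights until $\sum_yc_{yx}=\lambda$. Then $[\Theta+(C-\Theta\Gamma)]/\lambda$ is a channel in $\mathcal G$. The argument for $d$ is the same, with $\Gamma\Theta$ in place of $\Theta\Gamma$. □

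Thus $g$ is the cohering power of [7], and $d-1$ is the robustness of coherence [13] of the measurement $\Gamma\Theta$. Taking $c_{yx}=1$ shows that neither $g$ nor $d$ exceeds the output dimension.

Both $\|\cdot\|_g$ and $\|\cdot\|_d$ have the following properties.

P1. *They are norms, submultiplicative under tensor products.* For the triangle inequality use the weights $c/t+c'/(1-t)$ with $t=\sqrt\lambda/(\sqrt\lambda+\sqrt{\lambda'})$. For tensor products multiply the weights.

P2. *Monotonicity.* They do not increase when some $v_{yx}$ are set to zero, or when a contraction acts on $E$. The same weights remain valid.

P3. *Orthogonal sums.* If two operators use orthogonal subspaces of $E$, the squared norm of their sum is at most the sum of their squared norms. Here the weights are added.

The next lemma lets us work with operators rather than channels. A similar completion is used in [10].

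**Lemma 2.2.** *Let $V$ be a Stinespring isometry of $\Theta$ and suppose $\eta_n=\|V_n-V^{\otimes n}\|\to0$. Then there are channels $\mathcal L_n$ with $\|\mathcal L_n-\Theta^{\otimes n}\|_\diamond\to0$, $g(\mathcal L_n)\le1+\|V_n\|_g^2$ and $d(\mathcal L_n)\le1+\|V_n\|_d^2$.*

*Proof.* The operator $T=V_n/(1+\eta_n)$ is a contraction within $2\eta_n$ of $V^{\otimes n}$. The channel

$$
\mathcal L_n(\rho)=\mathrm{Tr}_E[T\rho T^\dagger]+\mathrm{Tr}[(\mathbf 1-T^\dagger T)\rho]\,|0\rangle\langle0|
$$

is therefore within $O(\eta_n)$ of $\Theta^{\otimes n}$. Its second term satisfies (G) and (D) with $c_{yx}=\delta_{y0}$. Now apply P3. □

## 3 Decomposition of quantumness

The exact counterpart of Eq. (1.1) is elementary.

**Theorem 3.1.** *For every channel $\Theta$,*

$$
\max\{g,d\}\le w\le g+d-1.\tag{3.1}
$$

*Consequently $\lim_n\frac1n\log w(\Theta^{\otimes n})=\max\{\log g(\Theta),\log d(\Theta)\}$.*

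*Proof.* The lower bound follows from $\mathcal C=\mathcal G\cap\mathcal D$. For the upper bound take the optimal maps $C_g,C_d$ from the proof of Lemma 2.1, normalized to multiply the trace by $g$ and $d$. Set

$$
\mathcal M=\Theta+(C_g-\Theta\Gamma)+(C_d-\Gamma\Theta).
$$

Both brackets are completely positive, and $\mathcal M$ multiplies the trace by $g+d-1$. Moreover $\mathcal M\Gamma=C_g+C_d-\Gamma\Theta\Gamma=\Gamma\mathcal M$. This proves Eq. (3.1).

It remains to see that $g$ and $d$ are multiplicative, which for $g$ is known [7]. The semidefinite programs (G) and (D) are strictly feasible, and their duals read

$$
g=\max_{x,\ T\ge0,\ \Gamma T=\mathbf 1}\mathrm{Tr}\big[T\,\Theta(|x\rangle\langle x|)\big],\qquad d=\max_{\{\rho_y\}}\sum_y\langle y|\Theta(\rho_y)|y\rangle .
$$

Here the $\rho_y$ are states with a common diagonal. Tensor products of feasible points are feasible, so both quantities are supermultiplicative as well as submultiplicative. □

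Allowing an error creates a difficulty. The approximation with the smallest $g$ need not be the one with the smallest $d$, whereas Theorem 3.1 needs a single approximation that is good for both. For isometries the two can be merged.

**Theorem 3.2.** *If $\Theta(\rho)=U\rho U^\dagger$ for an isometry $U$, then $W_\infty=\max\{G_\infty,D_\infty\}$.*

*Proof.* Only the upper bound needs an argument. Fix $R>\max\{G_\infty,D_\infty\}$ and $\delta>0$.

Two channels at diamond distance $\varepsilon$ have Stinespring isometries with a common environment at distance at most $\sqrt\varepsilon$ [14]. Every Stinespring isometry of $\Theta^{\otimes n}$ has the form $U^{\otimes n}\otimes|e\rangle$. Applying $\langle e|$ and using P2, we obtain for large $n$ scalar matrices $A,B$ with

$$
\|A-U^{\otimes n}\|\to0,\qquad\|B-U^{\otimes n}\|\to0,\qquad\|A\|_g,\ \|B\|_d\le2^{nR/2}.
$$

Averaging over simultaneous permutations of the $n$ inputs and outputs preserves these bounds. We may thus take $A$ and $B$ to be permutation invariant.

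Consider a block $M$ of an invariant matrix, whose columns form a type class $T$ and whose rows form a type class $T'$. Since permutations act transitively on type classes, the numbers $|M_{yx}|$ have constant column sums $a$ and constant row sums $b$, with $a|T|=b|T'|$.

By Cauchy–Schwarz, the weights $a|M_{yx}|$ satisfy (G) and the weights $b|M_{yx}|$ satisfy (D). Conversely, choose $\alpha$ to cancel the phases of the entries. Then (G) gives $\lambda\ge a^2$, while (D), summed over $y$, gives $|T|\lambda\ge|T'|b^2$. Hence $\|M\|_g^2=a^2$ and $\|M\|_d^2=ab$, so that

$$
\|M\|_d^2=\frac{|T|}{|T'|}\,\|M\|_g^2.\tag{3.2}
$$

Give a string in the type class $T$ the level $\ell=\lfloor\log|T|/(\delta n)\rfloor$, and define

$$
J_{yx}=\begin{cases}A_{yx},&\ell(y)\ge\ell(x),\\ B_{yx},&\ell(y)<\ell(x).\end{cases}
$$

On blocks of the first kind $|T|\le2^{\delta n}|T'|$, and on blocks of the second kind $|T'|<|T|$. By P2 and Eq. (3.2), both norms of every block of $J$ are at most $2^{n(R+\delta)/2}$. There are polynomially many blocks, so the same holds for $J$ up to a polynomial factor.

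On the columns of one level, $J$ takes some rows from $A$ and the others from $B$. If $N$ is the input dimension of $U$, there are at most $1+\delta^{-1}\log N$ such levels. Therefore

$$
\|J-U^{\otimes n}\|\le(1+\delta^{-1}\log N)\big(\|A-U^{\otimes n}\|+\|B-U^{\otimes n}\|\big)\to0 .
$$

Lemma 2.2 and Theorem 3.1 now give $W_\infty\le R+\delta$. □

## 4 Quantumness without generating or distinguishing power

For noisy operations one might still expect $W_\infty\le G_\infty+D_\infty$, in the spirit of Eq. (1.1). Our central result is that no bound of this kind exists.

**Theorem 4.1.** *For every $\varepsilon>0$ there is a channel $\Theta\in\mathcal G$ with*

$$
G_\infty(\Theta)=0,\qquad D_\infty(\Theta)<\varepsilon,\qquad W_\infty(\Theta)>1/\varepsilon .
$$

The channel will perform a measurement inside a subspace of highly coherent states, and also convert the coherence of that subspace into a maximally coherent output. The measurement can be imitated cheaply by reading the input in the classical basis. Doing so destroys the coherence needed for the output, and a classical operation has no other supply of it. The conversion follows the usual measure-and-prepare form of coherence distillation [15].

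*Proof.* **The channel.** Let $k$ be large. The input basis is $X=\{\pm1\}^k$, and we set

$$
N=2^k,\qquad\beta=k/N,\qquad m=\lfloor N/k^3\rfloor,\qquad L=\log k,\qquad p=L^{-4/5}.
$$

The vectors $|\chi_i\rangle=N^{-1/2}\sum_xx_i|x\rangle$ are orthonormal. Let $\Pi$ project onto their span, so that $\Pi_{xx}=\beta$, and let $\Pi^\perp=\mathbf 1-\Pi$. For $z\in X$ put $|f_z\rangle=\sum_iz_i|\chi_i\rangle$. The operators

$$
M_z=\frac pN|f_z\rangle\langle f_z|\quad(z\in X),\qquad M_*=(1-p)\Pi
$$

sum to $\Pi$. The output consists of a label $z\in X\cup\{*\}$ and an $m$-dimensional register with basis $|j\rangle$. Write $|\Psi\rangle=m^{-1/2}\sum_j|j\rangle$ and $\Psi=|\Psi\rangle\langle\Psi|$. We define

$$
\Theta(\rho)=\sum_z\mathrm{Tr}[M_z\rho]\,|z\rangle\langle z|\otimes\Psi+\sum_x\langle x|\Pi^\perp\rho\,\Pi^\perp|x\rangle\,\sigma_x,\tag{4.1}
$$

where the states $\sigma_x$ will be chosen to cancel the coherence produced on classical inputs.

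Let $B_{xx'}=|\Pi^\perp_{xx'}|^2=(1-2\beta)\delta_{xx'}+|\Pi_{xx'}|^2$. The rows of $B-\mathbf 1$ have $\ell_1$ norm at most $3\beta\le\frac12$, so the rows of $B^{-1}$ have $\ell_1$ norm at most $2$. Put $\mu_z(x)=\langle x|M_z|x\rangle$ and $a_z=B^{-1}\mu_z$. Since $\sum_z\mu_z(x)=\beta$, we have

$$
m\sum_z|a_z(x)|\le2m\beta\le2/k^2.\tag{4.2}
$$

Let $q_z=m|a_z|$ for $z\in X$, and $q_*=1-\sum_{z\in X}q_z\ge m|a_*|$. Then

$$
\sigma_x=\sum_z|z\rangle\langle z|\otimes\Big[q_z(x)\frac{\mathbf 1}m-a_z(x)\Big(\Psi-\frac{\mathbf 1}m\Big)\Big]
$$

is a state, because $\|\Psi-\mathbf 1/m\|\le1$. In $\Theta(|x\rangle\langle x|)$ the coefficient of $|z\rangle\langle z|\otimes\Psi$ is $\mu_z(x)-(Ba_z)(x)=0$, and the remaining terms are diagonal. Hence $\Theta\in\mathcal G$ and $G_\infty=0$.

**The distinguishing cost.** For a real function $h$ on $X$ define

$$
V[h]=\sqrt p\sum_{z,x\in X}\frac{h(zx)}N\,|z\rangle|\Psi\rangle|z\rangle_E\langle x|,
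$$

where $zx$ is the coordinatewise product. Up to an isometry this is a convolution. Writing $\hat h(S)=\mathbb E_x[h(x)\prod_{i\in S}x_i]$, we have

$$
\|V[h]\|=\sqrt p\,\max_S|\hat h(S)|,\qquad\|V[h]\|_d\le\sqrt p\;\mathbb E|h|.\tag{4.3}
$$

The second bound is Cauchy–Schwarz with the weights $c_{zj,x}=p\,\mathbb E|h|\cdot|h(zx)|/(mN)$.

A Stinespring isometry of $\Theta$ is $V=V_0+V[f]$ with $f(x)=\sum_ix_i$. Here $V[f]$ accounts for the terms $z\in X$ in the first sum of Eq. (4.1), and $V_0$ accounts for the rest on an orthogonal part of the environment.

For $V_0$, each outcome $(*,j)$ has a measurement operator at most $\mathbf 1/m$. Each outcome $(z,j)$ with $z\in X$ has the operator $\Pi^\perp\mathrm{diag}(q_z)\Pi^\perp/m$. The rows of $\Pi^\perp$ have $\ell_1$ norm at most $1+\sqrt k\le2\sqrt k$. By Cauchy–Schwarz, (D) therefore holds with

$$
c_{*j,x}=\frac1m,\qquad c_{zj,x}=\frac{2\sqrt k}m\sum_{x'}q_z(x')|\Pi^\perp_{x'x}| .
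$$

Using Eq. (4.2) we obtain $\|V_0\|_d^2\le1+8/k$.

We now replace $f$ by a Riesz product, a classical device of harmonic analysis [16]. Let $\delta^2=L^{-7/10}$ and

$$
h(x)=\frac1{2\delta}\Big[\prod_i(1+\delta x_i)-\prod_i(1-\delta x_i)\Big].
$$

Then $\mathbb E|h|\le1/\delta$. The coefficient $\hat h(S)$ equals $\delta^{|S|-1}$ for odd $|S|$ and vanishes for even $|S|$. Write $V=\tilde V+\xi$ with $\tilde V=V_0+V[h]$ and $\xi=V[f-h]$. By Eq. (4.3) and P3,

$$
\|\xi\|\le\eta:=\sqrt p\,\delta^2,\qquad\|\xi\|_d\le\sqrt k+\delta^{-1}\le k,\qquad\|\tilde V\|_d^2\le\lambda_0:=1+\frac8k+\frac p{\delta^2}.
$$

As in the amplification argument of [10], expand $(\tilde V+\xi)^{\otimes n}$ and let $V_n$ be the sum of the terms with at most $5\eta n$ factors $\xi$. Since $\|\tilde V\|\le1+\eta$,

$$
\|V^{\otimes n}-V_n\|\le\sum_{r>5\eta n}\binom nr\eta^r(1+\eta)^{n-r}\le2^{-5\eta n}(1+3\eta)^n\to0 .
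$$

By P1, and because $k^r\le k^{10\eta n}k^{-r}$ for $r\le5\eta n$,

$$
\|V_n\|_d\le\lambda_0^{n/2}\sum_{r\le5\eta n}\binom nrk^r\le\lambda_0^{n/2}\,k^{10\eta n}(1+1/k)^n .
$$

Our parameters satisfy $p/\delta^2=\eta L=L^{-1/10}$. Lemma 2.2 thus gives

$$
D_\infty\le\log\lambda_0+20\eta L+2\log(1+1/k)=O(L^{-1/10}).\tag{4.4}
$$

**The quantumness.** Send the second half of $k^{-1/2}\sum_i|i\rangle|\chi_i\rangle$ into each of the $n$ uses. Read the labels $z=(z^1,\dots,z^n)$ and let $S=\{l:z^l\ne*\}$. Accept if all of the following hold:

- $|S|\ge pn/2$;
- every $m$-dimensional register is found in $|\Psi\rangle$;
- for each $l\in S$, the reference is found in $k^{-1/2}\sum_iz^l_i|i\rangle$.

For $\Theta^{\otimes n}$ the last two conditions hold with certainty, and $|S|$ is binomial with mean $pn$. The acceptance probability therefore tends to one.

Let $\mathcal L$ be any channel, with Stinespring vectors $v_{zj,x}$, where $z,j,x$ are now strings. Put $u_{zx}=m^{-n/2}\sum_jv_{zj,x}$. Summing over basis states $i=(i_l)_{l\notin S}$ of the untested references, its acceptance probability is

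$$
P=\sum_{z:\,|S|\ge pn/2}\ \sum_i\Big\|\sum_xt_{zi}(x)u_{zx}\Big\|^2,\qquad t_{zi}(x)=(kN)^{-n/2}\,Y_z(x)\prod_{l\notin S}x^l_{i_l},
$$

where $Y_z(x)=\prod_{l\in S}(z^l\cdot x^l)/\sqrt k$.

Set $s=\lceil8L/p\rceil$ and $\tau=6s$, so that $\tau<k$ for large $k$. Split $t=t'+t''$, where $t'$ is the part on which $Y_z^2\le\tau^{|S|}$. Then $P\le2P'+2P''$, with $P'$ and $P''$ defined from $t'$ and $t''$.

For $P'$ we use Cauchy–Schwarz in $j$, followed by (D):

$$
\Big\|\sum_xt'_{zi}(x)u_{zx}\Big\|^2\le\sum_j\Big\|\sum_xt'_{zi}(x)v_{zj,x}\Big\|^2\le\sum_{j,x}t'_{zi}(x)^2c_{zj,x}.
$$

Since $\sum_it'_{zi}(x)^2\le N^{-n}(\tau/k)^{|S|}$, summation over $i$ and $z$ gives

$$
P'\le(\tau/k)^{pn/2}\,d(\mathcal L).
$$

For $P''$ we use that the even moments of $z^l\cdot x^l/\sqrt k$ are at most those of a standard Gaussian. The moment of order $2s+2$ is thus at most $(2s+1)!!\le(3s)^s$. By Markov's inequality,

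$$
\|t''_{zi}\|^2=k^{-n}\,\mathbb E_x\big[Y_z^2\,;\,Y_z^2>\tau^{|S|}\big]\le k^{-n}(3s/\tau)^{s|S|}\le k^{-n}2^{-spn/2}\le k^{-5n}.
$$

For fixed $z$ the vectors $t''_{zi}$ are orthogonal, because the splitting involves only the positions in $S$. Bessel's inequality gives $P''\le k^{-5n}\sum_{z,x}\|u_{zx}\|^2$. With weights now taken from (G), we have $\|u_{zx}\|^2\le m^{-n}\sum_jc_{zj,x}$. As $N/m\le2k^3$,

$$
P''\le k^{-5n}(N/m)^n\,g(\mathcal L)\le k^{-n}g(\mathcal L).
$$

Altogether $P\le4(\tau/k)^{pn/2}w(\mathcal L)$. Since $\tau=O(L^{9/5})$,

$$
W_\infty\ge\frac p2\log\frac k\tau=\Big(\frac12-o(1)\Big)L^{1/5}.\tag{4.5}
$$

Taking $k$ large in Eqs. (4.4) and (4.5) proves the theorem. □

Thus no experiment shows that $\Theta$ generates coherence, and parallel experiments gather evidence that it distinguishes coherence at a rate below $\varepsilon$. Evidence that it does one or the other nevertheless accumulates at a rate above $1/\varepsilon$.

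## 5 No-go theorem for reversibility

We now compare the costs with what can be extracted. Both capacities below allow adaptive protocols, arbitrary ancillas and a vanishing error.

The *generating capacity* $G_{\rm cap}(\Theta)$ is the largest number of states $|+\rangle$ per use that can be produced from a classical state, when uses of $\Theta$ are interleaved with operations from $\mathcal G$ [6, 7].

For the *distinguishing capacity* $D_{\rm cap}(\Theta)$, a uniformly random message is encoded in states that all have the same diagonal. The receiver interleaves uses of $\Theta$ with operations from $\mathcal D$ and then measures in the classical basis. The capacity is the largest number of bits read per use.

The reversibility question of [7, 11] asks whether $G_{\rm cap}=G_\infty$.

**Theorem 5.1.** *There is a constant $C$ such that, for every sufficiently large $N$, some unitary in dimension $N$ satisfies*

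$$
G_{\rm cap},\ D_{\rm cap}\le C,\qquad G_\infty,\ D_\infty,\ W_\infty\ge\log N-4\log\log N-C .
$$

No operation with output dimension $N$ has a cost above $\log N$, so the separation is maximal to leading order.

We shall take $U=\mathbf 1-2\Pi$ for a projector $\Pi$ of rank $k$. This choice is guided by the difference between bounded operators on $\ell_p$ and operators that can be approximated by regular ones, as studied by Pisier [17]. Put

$$
\Delta(U)=\max_\rho\big|S(\Gamma(U\rho U^\dagger))-S(\Gamma\rho)\big|.
$$

We need three lemmas. The first bound in the first of them is known [6, 8].

**Lemma 5.2.** *For every unitary, $G_{\rm cap}\le\Delta(U)$ and $D_{\rm cap}\le2\Delta(U)$.*

*Proof.* Let $Z$ be the outcome of a hypothetical classical measurement of all systems held at a given time. Conditioning on the outcome of the ancillas shows that one use of $U$ changes $H(Z)$ by at most $\Delta(U)$.

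The relative entropy of coherence $H(Z)-S(\rho)$ starts at zero, does not increase under $\mathcal G$, and grows by at most $\Delta(U)$ per use. The first bound follows from Fannes' inequality.

For a message $M$, the information $I(M:Z)=H(Z)-H(Z|M)$ also starts at zero. Operations in $\mathcal D$ act on $Z$ as stochastic maps and cannot increase it, while each use of $U$ adds at most $2\Delta(U)$. Fano's inequality gives the second bound. □

Let $\varphi(t)=t\max\{\ln t,0\}$. For a unit vector $\pi$ put $F(\pi)=\big(\mathbb E_x\,\varphi(\sqrt N|\pi_x|)^2\big)^{1/2}$, where $x$ is uniformly distributed.

**Lemma 5.3.** *If $F(\pi)\le F$ for all unit vectors in the range of $\Pi$, then $\Delta(\mathbf 1-2\Pi)\le(16\sqrt2\,F+40/e)\log e$.*

*Proof.* Let $a(x),b(x),u(x)$ be $\sqrt N$ times the norms of the $x$-th rows of $\sqrt\rho$, $U\sqrt\rho$ and $\Pi\sqrt\rho$. Then $|a-b|\le2u$, $\mathbb Ea^2=\mathbb Eb^2=1$ and $\mathbb Eu^2\le1$.

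The operator $\Pi\rho\Pi$ is a subnormalized mixture of pure states in the range of $\Pi$. The function $s\mapsto\varphi(\sqrt s)^2$ is convex and vanishes at zero. Hence $\mathbb E\varphi(u)^2\le F^2$.

In natural units the entropy difference is $\mathbb E[\Phi(a)-\Phi(b)]$, where $\Phi(t)=t^2\ln t^2-t^2$. Let $M=\max\{a,b\}$, so that $\mathbb EM^2\le2$. Since $\Phi'(t)=4t\ln t$,

$$
|\Phi(a)-\Phi(b)|\le8u\big(\varphi(M)+1/e\big).
$$

If $M\le u^2$, then $u\varphi(M)\le2M\varphi(u)$. Otherwise $u<\sqrt M$, and $\ln M\le2\sqrt M/e$ gives $u\varphi(M)\le2M^2/e$. By Cauchy–Schwarz, $\mathbb E[u\varphi(M)]\le2\sqrt2F+4/e$, and the claim follows. □

**Lemma 5.4.** *Let $0<k<N$ and $\mu=\max_{x,y}|\Pi_{xy}-(k/N)\delta_{xy}|$. For $U=\mathbf 1-2\Pi$,*

$$
G_\infty,\ D_\infty\ge2\log\frac{2k(N-k)}{N^2\mu}.
$$

*Proof.* Take $\rho=\frac12\big[\Pi/k+(\mathbf 1-\Pi)/(N-k)\big]$. The matrix

$$
K=\rho U^\dagger=\frac{k\mathbf 1-N\Pi}{2k(N-k)}
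$$

has entries of modulus at most $\kappa=N\mu/[2k(N-k)]$.

Send in a purification of $\rho^{\otimes n}$ and project onto the state that $U^{\otimes n}$ would produce. This test accepts $U^{\otimes n}$ with certainty. It accepts a channel $\mathcal L$ with probability $P=\|\sum_{x,y}(K^{\otimes n})_{xy}v_{yx}\|^2$.

Applying (G) for each $x$ gives $\sqrt P\le(N\kappa)^n\sqrt{g(\mathcal L)}$. Applying (D) for each $y$ gives

$$
\sqrt P\le\kappa^n\sum_y\Big(\sum_xc_{yx}\Big)^{1/2}\le(N\kappa)^n\sqrt{d(\mathcal L)}.
$$

Both costs are therefore at least $-2\log(N\kappa)$. □

*Proof of Theorem 5.1.* Let $\Pi$ be a Haar random projector of rank $k=\lfloor N/\ln^3N\rfloor$. We follow the standard concentration argument for random subspaces [18]. By Lévy's lemma, a $\Lambda$-Lipschitz function on the unit sphere of $\mathbb C^N$ deviates from its mean by more than $t$ with probability at most $2e^{-cNt^2/\Lambda^2}$, where $c>0$ is universal.

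On $[0,\sqrt N]$ we have $0\le\varphi'\le1+\frac12\ln N$, so $F(\pi)$ is Lipschitz with constant $\Lambda=\ln N$. For a random unit vector, $\varphi(t)\le t^2/e$ and $\mathbb E|\pi_x|^4\le2/N^2$ show that the mean of $F(\pi)$ is below one.

Choose a $1/\Lambda$-net of the unit sphere of $\mathbb C^k$ with at most $(3\Lambda)^{2k}$ points, and rotate it at random into the range of $\Pi$. The probability that $F(\pi)>2$ at some point of the net is at most

$$
2\exp\big(2k\ln(3\Lambda)-cN/\Lambda^2\big)\to0 .
$$

Outside this event $F(\pi)\le3$ for every unit vector in the range. Lemmas 5.2 and 5.3 then bound both capacities by a constant.

For a fixed unit vector $\psi$, the number $\|\Pi\psi\|$ is distributed as a 1-Lipschitz function of a random unit vector, with mean square $k/N$. By Lévy's lemma its variance is $O(1/N)$, and it equals $\sqrt{k/N}+O(\sqrt{(\ln N)/N})$ except with probability $N^{-3}$. Apply this to the $O(N^2)$ vectors $|x\rangle$, $(|x\rangle+|y\rangle)/\sqrt2$ and $(|x\rangle+i|y\rangle)/\sqrt2$. With probability tending to one we find $\mu=O(\sqrt{k\ln N}/N)$.

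Lemma 5.4 now gives $G_\infty,D_\infty\ge\log(k/\ln N)-O(1)$. The bound on $W_\infty$ follows from $W_\infty\ge G_\infty$. □

## 6 Examples

**Qubit operations.** The Hadamard gate $H$ has $g=d=2$. An equal mixture of $H$ and $\sigma_yH$ is classical, so $w=2$ as well. By submultiplicativity, $W_\infty$ is a lower bound on the number of Hadamard gates per use in any simulation by classical operations. The channels of Theorem 4.1 therefore need arbitrarily many.

Next consider preparing $|+\rangle$ on one qubit while measuring another in the basis $|\pm\rangle$. Again $g=d=2$, so by Theorem 3.1 the exact rate is one bit rather than two.

**An explicit irreversible unitary.** For a prime power $q$ let $N=q^2+q+1$. There is a set $S\subset\mathbb Z_N$ of size $q+1$ in which every nonzero residue occurs exactly once as a difference [19]. Let $\Pi$ project onto the Fourier modes in $S$, and let $U=\mathbf 1-2\Pi$.

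The diagonal of $\Pi$ is constant and its other entries have modulus $\sqrt q/N$. The rows and columns of $U$ thus have $\ell_1$ norm at most $1+2\sqrt q$, which gives $g,d\le(1+2\sqrt q)^2$ by Cauchy–Schwarz. From Lemma 5.4 and Theorem 3.1,

$$
\log(4q)+2\log(1-1/N)\le G_\infty,\ D_\infty,\ W_\infty\le2\log(1+2\sqrt q).
$$

The capacities, on the other hand, are bounded. If $f(x)=\sum_{s\in S}a_se^{2\pi isx/N}$ takes values in a Hilbert space, distinctness of the differences gives $\mathbb E\|f\|^4\le2(\mathbb E\|f\|^2)^2$, as in [20]. So $\Pi$ has norm at most $2^{1/4}$ on Hilbert-valued $L_4$, and $U$ has norm at most $\Lambda=1+2^{5/4}$.

We now interpolate, as in the proof of the entropic uncertainty relation [21]. By the Riesz–Thorin theorem, $U$ has norm at most $\Lambda^\theta$ on $L_r$ when $1/r=1/2-\theta/4$. The rows of $\sqrt\rho$ form a function whose $\ell_r$ norm has logarithm $(1/r-1/2)H_{r/2}(\Gamma\rho)$, where $H_{r/2}$ is the Rényi entropy. Letting $\theta\to0$ and using $U^2=\mathbf 1$, we obtain

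$$
G_{\rm cap}\le\Delta(U)\le4\log(1+2^{5/4})<7.1
$$

for every $q$. The generating cost exceeds $7.2$ already at $q=37$, and it grows as $\frac12\log N$.

**Comparison with $W_\Gamma$.** Let $\Pi$ project onto $k=\lceil N/\log^2N\rceil$ Fourier modes, let $\Psi$ be maximally coherent in dimension $N$, and set

$$
\Theta(\rho)=\mathrm{Tr}[\Pi\rho]\,\Psi+\mathrm{Tr}[(\mathbf 1-\Pi)\rho]\,\mathbf 1/N .
$$

Convexity gives $W_\Gamma\le(k/N)\log N\to0$. Now send in $(\Pi/k)^{\otimes n}$ and test for $\Psi^{\otimes n}$. This accepts $\Theta^{\otimes n}$ with certainty. Bessel's inequality and (G), used as for $P''$ in section 4, show that it accepts any $\mathcal L$ with probability at most $k^{-n}g(\mathcal L)$. Hence $G_\infty\ge\log N-2\log\log N$. An operation can almost commute with $\Gamma$ and still have nearly maximal cost.

## 7 Concluding remarks

Generating and distinguishing cost determine the quantumness of any operation that is implemented exactly, and of any isometry that is implemented with vanishing error. In both cases they combine as a maximum. For noisy operations at vanishing error they give no dimension-independent upper bound on it. Moreover, even for unitaries the costs can be almost maximal while the capacities stay bounded.

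Several questions remain. We have no single-letter formula for the costs at vanishing error. The lower bound in Theorem 4.1 grows only as $(\log\log N)^{1/5}$ in the input dimension, and we do not know the largest possible separation. Finally, the one-sided einselection that links Eq. (1.1) to quantum discord has not been treated here.
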